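\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\PP{\mathbb{P}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\ra}{\rightarrow}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{N\'eron pairings and an arithmetic Stein theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\varphi$ be a cover of the projective line over $\Q$. We bound the number of reducible fibers of $\varphi$ above an interval of integers. The bound is linear in the Picard number of the associated arithmetic surface and polynomial in the degree and in the number of branch points, and it does not involve the height of $\varphi$.

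In particular, if $f$ is any monic integer polynomial of degree $n$, then $f+t$ is irreducible for some integer $t$ with $|t|=O(n^4\log^6 n)$. Thus the constant in the monic case of Szegedy's problem has polynomial growth.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Reducible fibers over fields}

Let $X$ be a smooth projective surface over an algebraically closed field, together with a surjective morphism to $\PP^1$ that has connected fibers. Components of distinct fibers are orthogonal for the intersection pairing, and this pairing is negative definite on the components of a given fiber, modulo the fiber itself. It follows that there are at most $\rho(X)-2$ reducible fibers, where $\rho(X)$ is the Picard number of $X$.

The best known statement of this kind is Stein's theorem \cite{Stein}: if $f\in\C[X,Y]$ has degree $n$ and is not composite, then $f-t$ is reducible for at most $n-1$ values of $t$. It was extended to pencils of plane curves by Lorenzini \cite{Lorenzini} and to pencils of hypersurfaces by Vistoli \cite{Vistoli}. All these bounds are polynomial in the degree, and none of them depends on the coefficients.

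\subsection{The arithmetic case}

We are concerned here with the same question for arithmetic surfaces. Let $C$ be a smooth, projective, geometrically connected curve over $\Q$, and let $\varphi : C\ra\PP^1_\Q$ be a finite morphism of degree $n\geq 2$. Say that the fiber above $t\in\Z$ is \emph{reducible} if it is not the spectrum of a field. By Hilbert's irreducibility theorem, such $t$ have density zero.

Quantitative versions of Hilbert's theorem have been given by many authors, see \cite{SchinzelZannier, Walkowiak, DebesWalkowiak, ParedesSasyk, CDHNV}. For a polynomial $P(T,X)$ of degree $d$ and height $H$, the number of reducible specializations with $|t|\leq B$ is at most
$$2^{O(d)}(1+\log H)^{O(1)}B^{1/2}.$$
This differs from the geometric bounds in two ways: it is exponential in the degree, and it involves the coefficients. The problem of obtaining a polynomial dependence on the degree is studied by D\`ebes and Walkowiak in \cite{DebesWalkowiak}, and that of uniformity in the coefficients is discussed in the survey \cite{BPW}.

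We deal with both at once, in terms of the Picard number. Let $\cX$ be the normalization of $\PP^1_\Z$ in $C$, let $c_p$ be the number of irreducible components of its fiber above the prime $p$, and let $J$ be the Jacobian of $C$. Define
$$\rho=1+\mathrm{rank}\, J(\Q)+\sum_p (c_p-1).$$
This is the rank of the divisor class group of $\cX$. Let $b-1$ be the number of branch points of $\varphi$ in $\C=\PP^1(\C)\setminus\{\infty\}$. Our main result is the following arithmetic Stein theorem.

\begin{theorem}\label{thm:main}
Let $I$ be a set of $B\geq 2$ consecutive integers, and let $N_\varphi(I)$ be the number of those $t\in I$ above which the fiber of $\varphi$ is reducible.
\begin{enumerate}[(i)]
\item With an absolute implied constant,
$$N_\varphi(I)\ll \rho+(n^2bB)^{2/3}(\log B)^3.$$
\item For any $0<\varepsilon\leq 1/4$, with an implied constant that only depends on $\varepsilon$,
$$N_\varphi(I)\ll_\varepsilon \rho+\rho^{1/4}\,b^{3/4}\,n^{1/\varepsilon}\,B^{1/2+\varepsilon}.$$
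\end{enumerate}
\end{theorem}

\begin{remark}
There is no assumption on the monodromy group of $\varphi$, nor on the position of $I$. The cover $x\mapsto x^2$ shows that the exponent $1/2$ in $(ii)$ cannot be lowered.
\end{remark}

The most concrete case is that of a polynomial map. The Picard number is then controlled by the primes dividing the leading coefficient, and it equals $1$ for a monic polynomial.

\begin{theorem}\label{thm:polynomial}
Let $f\in\Z[X]$ have degree $n\geq 2$, and let $\omega$ be the number of distinct primes dividing its leading coefficient. Among any $B\geq 2$ consecutive integers $t$, the number of those for which $f-t$ is reducible over $\Q$ is
$$O\big(n\omega+n^2B^{2/3}(\log B)^3\big).$$
For any $0<\varepsilon\leq 1/4$, it is also $O_\varepsilon\big(n\omega+(1+\omega)^{1/4}n^{1+1/\varepsilon}B^{1/2+\varepsilon}\big)$.
\end{theorem}

Szegedy asked how large an integer $t$ must be taken, in terms of the degree of $f$, for $f+t$ to be irreducible. Using results on unit equations, Gy\H ory \cite{Gyory} proved that one can take
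$$|t|\leq \exp\big((\omega+1)\log(\omega+2)(2^{17}n)^{n^3}\big),$$
so that for monic polynomials there is a bound which only depends on $n$. We refer to \cite{Hajdu, Schleischitz} for later work. We show that the correct order of growth is polynomial.

\begin{theorem}\label{thm:szegedy}
There exists an absolute constant $K$ with the following property. Let $f$, $n$ and $\omega$ be as in Theorem \ref{thm:polynomial}. Then $f+t$ is irreducible over $\Q$ for some integer $t$ with
$$|t|\leq K\big(n\omega+n^6(\log n)^9\big).$$
If $\omega\leq n$, and in particular if $f$ is monic, one can take $|t|\leq Kn^4(\log n)^6$.
\end{theorem}

\begin{remark}
If $f=X+X(X-1)\cdots(X-n+1)$, then $f-t$ vanishes at $t$ for $t=0,\ldots,n-1$. The best possible bound for monic polynomials is therefore at least $n/2$. Szegedy's question in its general form asks for a bound that does not depend on $\omega$ either. We do not answer it here.
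\end{remark}

The point of these theorems is the dependence on $n$. For a polynomial map of fixed degree, bounds that only involve $\omega$ can also be reached by reduction modulo primes and the Weil estimates, in the manner of \cite{Fried}. That approach goes through the Galois closure of $\varphi$, whose degree can be $n!$. Similarly, the approach through integral points on curves introduces one curve for each orbit of subsets of a fiber. Our argument takes place on $C$ itself.

\bigskip

The idea of proving irreducibility by comparing the contributions of the various places to a height is due to Sprind\v zuk \cite{Sprindzuk}, and Bombieri \cite{Bombieri} related it to the N\'eron--Tate pairing. Their results deal with one fiber at a time, above a point of large height. We look instead at the pairings between many fibers, which is closer to the gap principle of Mumford \cite{Mumford}. The way we exploit the primes dividing differences of parameters is a vector-valued relative of the larger sieve of Gallagher \cite{Gallagher}.

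\subsection{Strategy of the proofs}

A reducible fiber above $t$ carries a nonzero $\Q$-divisor $Z_t$ of degree $0$. In the geometric situation, distinct fibers do not meet. On $\cX$, the fibers above $t$ and $s$ meet above the primes dividing $t-s$, and they interact at the archimedean place. After normalizing, we will put the formula of Faltings and Hriljac in the form
$$\ip{x_t}{x_s}\,G(t,s)+\ip{w_t}{w_s}+\sum_{p\mid t-s}\ip{v_{t,p}}{v_{s,p}}=0\qquad (t\neq s).$$
Here $x_t$ is a unit vector in $\R^n$ that records on which sheets $Z_t$ is positive, and $G$ is a Green function. The vectors $v_{t,p}$ are short. The height of $\varphi$ only affects the vectors $w_t$, and these lie close to a space of dimension at most $\rho+nb$. As in the geometric case, only few of the $w_t$ can then be long.

For the remaining $t$, we multiply the identity by $\ip{x_t}{x_s}$ and sum over pairs. The first term gives a large positive contribution since the $x_t$ live in dimension $n$. The other terms would give nonnegative contributions if the diagonal $t=s$ were included. The difficulty is that restoring the diagonal for every prime up to $B$ is too costly. To avoid this, we sum over those pairs with $t-s=mm'$, with a Fej\'er weight on each of $m$ and $m'$. For a prime dividing $m$ we use positivity in the variable $m'$, and conversely, so that only a few primes are involved each time the diagonal is restored.

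\subsection{Notation and definitions}

We keep the notation $C,\varphi,n,\cX,\rho,b,I,B$ throughout, and we write
$$\Lambda=\log (2B),\qquad R=\rho+nb.$$
Note that $\Lambda\geq 1$, and that a positive integer not exceeding $B$ has at most $2\Lambda$ prime divisors. The letter $p$ always denotes a prime number. Implied constants are absolute unless a subscript indicates otherwise.

A \emph{regular model} of $C$ is a regular scheme $\cY$, projective and flat over $\Z$, with generic fiber $C$. We write $\cY_p$ for its fiber above $p$, and $\overline D$ for the closure in $\cY$ of a $\Q$-divisor $D$ on $C$. In intersection numbers, a closed point is counted with the logarithm of the cardinality of its residue field. By a \emph{euclidean space} we mean a real inner product space, possibly of infinite dimension.

\subsection{Outline of the paper}

In section \ref{section:neron}, we decompose the local N\'eron pairings of divisors supported in fibers of $\varphi$. Section \ref{section:variants} gives consequences of Theorem \ref{thm:main} for pencils of polynomials and for arithmetic progressions. Section \ref{section:estimates} contains two elementary estimates on families of vectors. Section \ref{section:interval} is the core of the argument, and the theorems above are proved in section \ref{section:proofs}.

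\section{Some results on the N\'eron pairing}\label{section:neron}

\subsection{Definitions and basic properties}

Let $\cY$ be a regular model of $C$. We refer to \cite[Chapter 9]{Liu} for intersection theory on $\cY$. Let $W_p$ be the space of real divisors supported on $\cY_p$, modulo the multiples of $\cY_p$. The fiber is connected, so by Zariski's lemma the form
$$\ip{u}{u'}=-u\cdot u'$$
is positive definite on $W_p$. We have $W_p=0$ for almost all $p$. If $Z$ is a $\Q$-divisor of degree $0$ on $C$, there is a unique $\Phi_p(Z)\in W_p$ such that $(\overline Z+\Phi_p(Z))\cdot E=0$ for every component $E$ of $\cY_p$.

If $Z=\sum m_iP_i$ is a real divisor of degree $0$ on the Riemann surface $C(\C)$ and $u$ is a function, write $u(Z)=\sum m_iu(P_i)$. Let $g_Z$ be the real function, unique up to a constant, that is harmonic away from the $P_i$ and such that $g_Z+m_i\log|\zeta|$ is harmonic near $P_i$, where $\zeta$ is a local coordinate centered at $P_i$.

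The following is the arithmetic Hodge index theorem of Faltings \cite{Faltings} and Hriljac \cite{Hriljac}, building on N\'eron \cite{Neron}. See \cite{Gross} for an exposition in this form.

\begin{theorem}\label{thm:hodge}
There exists a positive definite symmetric bilinear form $\ip{\cdot}{\cdot}_{NT}$ on $J(\Q)\otimes\R$, namely the suitably normalized N\'eron--Tate pairing, such that
$$\ip{Z}{Z'}_{NT}+g_{Z'}(Z)+\overline Z\cdot\overline{Z'}+\sum_p\ip{\Phi_p(Z)}{\Phi_p(Z')}=0$$
for any two $\Q$-divisors $Z$, $Z'$ of degree $0$ on $C$ with disjoint supports.
\end{theorem}

Let $\cE$ be a set of components of $\cY_p$ that omits at least one of them. The intersection matrix of $\cE$ is negative definite. For a $\Q$-divisor $D$ of any degree on $C$, let $\Phi_\cE(D)$ be the unique linear combination of elements of $\cE$ such that
$$(\overline D+\Phi_\cE(D))\cdot E=0\quad\text{for all }E\in\cE.$$
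If $D$ has degree $0$, this is the orthogonal projection of $\Phi_p(D)$ onto the span of $\cE$. We recall a standard fact.

\begin{lemma}\label{lemma:negativity}
Let $\Phi$ be a linear combination of elements of $\cE$ with $\Phi\cdot E\leq 0$ for all $E\in\cE$. Then $\Phi$ is effective. In particular, $\Phi_\cE(D)$ is effective if $D$ is.
\end{lemma}

\begin{proof}
Write $\Phi=\Phi_+-\Phi_-$, with $\Phi_+$ and $\Phi_-$ effective and without common component. Then $0\geq \Phi\cdot\Phi_-\geq -\Phi_-\cdot\Phi_-$, so that $\Phi_-=0$.
\end{proof}

\subsection{The finite places}\label{subsection:finite}

We construct a model adapted to $I$. For $t\in I$, let $S_t$ be the corresponding section of $\PP^1_\Z$. For each $p\leq B$, repeat $j_p=\lfloor\log B/\log p\rfloor$ times the following operation: blow up all the points at which the strict transforms of the $S_t$, $t\in I$, meet the fiber above $p$. Set $j_p=0$ for $p>B$. Let $\cP\ra\PP^1_\Z$ be the resulting regular surface, and let $S'_t\subset\cP$ be the strict transform of $S_t$.

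If $t\neq s$, the intersection multiplicity of $S_t$ and $S_s$ above $p$ is the $p$-adic valuation of $t-s$, which is at most $j_p$. Each step lowers it by one as long as it is positive, so the $S'_t$ are pairwise disjoint. The total transform of $S_t$ has the form
$$S_t^*=S'_t+\sum_p E_{t,p},$$
where $E_{t,p}$ is effective and lies above $p$. At each step, the vertical part is replaced by its pullback plus the exceptional curve that meets the strict transform of $S_t$. By induction, we get
\begin{equation}\label{equation:exceptional}
S'_t\cdot E_{t,p}=j_p\log p\leq\Lambda.
\end{equation}

From now on, let $\cY$ be a regular model obtained by resolving the singularities \cite{Lipman} of the normalization of $\cP$ in $C$. It comes with a morphism $\psi:\cY\ra\cP$ and a birational morphism $\cY\ra\cX$. Let $\cE_p$ be the set of components of $\cY_p$ that map to a point of $\PP^1_\Z$, and let $\cE'_p\subset\cE_p$ be the set of those that map to a point of $\cP$. Define
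$$\Psi_p=\Phi_{\cE_p}-\Phi_{\cE'_p}.$$
For any $D$, the divisor $\Psi_p(D)$ has intersection zero with the elements of $\cE'_p$.

\begin{lemma}\label{lemma:short}
Let $t\in I$, and let $D$ be a divisor on $C$ with $0\leq D\leq\varphi^*(t)$. Then
$$\|\Psi_p(D)\|^2\leq \Lambda\deg D.$$
\end{lemma}

\begin{proof}
We first show that $\Psi_p(A)$ is effective for any effective divisor $A$ on $C$. By Lemma \ref{lemma:negativity}, the divisor $\overline A+\Phi_{\cE'_p}(A)$ is effective. Its intersection with an element of $\cE'_p$ is zero. Its intersection with an element of $\cE_p\setminus\cE'_p$ is nonnegative, as such a curve is not one of its components. Hence
$$\Psi_p(A)\cdot E=-(\overline A+\Phi_{\cE'_p}(A))\cdot E\leq 0\quad\text{for all }E\in\cE_p,$$
and Lemma \ref{lemma:negativity} applies again. The equality above also gives $\|\Psi_p(A)\|^2=\overline A\cdot\Psi_p(A)$.

Let $F=\varphi^*(t)$. The divisor $\psi^*S_t^*$ is a pullback from $\PP^1_\Z$, so it has intersection zero with the elements of $\cE_p$. Its horizontal part is $\overline F$, and its vertical components above $p$ belong to $\cE_p$. Its vertical part above $p$ is therefore $\Phi_{\cE_p}(F)$. In the same way, the vertical part of $\psi^*S'_t$ above $p$ is $\Phi_{\cE'_p}(F)$. This shows that $\Psi_p(F)=\psi^*E_{t,p}$.

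Since $\Psi_p(F-D)$ is effective, the projection formula gives
$$\|\Psi_p(D)\|^2=\overline D\cdot\Psi_p(D)\leq \overline D\cdot\psi^*E_{t,p}=(\deg D)\,S'_t\cdot E_{t,p},$$
and we conclude by (\ref{equation:exceptional}).
\end{proof}

Let $U_p$ be the orthogonal complement of $\cE_p$ in $W_p$. Since $\cX$ is normal and finite over $\PP^1_\Z$, the components of $\cY_p$ outside $\cE_p$ correspond bijectively to the components of $\cX_p$. Thus
\begin{equation}\label{equation:dimU}
\dim U_p=c_p-1.
\end{equation}
If $Z$ has degree $0$, let $u_p(Z)$ be the orthogonal projection of $\Phi_p(Z)$ onto $U_p$.

\begin{proposition}\label{proposition:finite}
Let $t$ and $s$ be distinct elements of $I$, and let $Z$ and $Z'$ be $\Q$-divisors of degree $0$ supported on $\varphi^{-1}(t)$ and $\varphi^{-1}(s)$ respectively. Then $\overline Z\cdot\overline{Z'}=0$ and
$$\ip{\Phi_p(Z)}{\Phi_p(Z')}=\ip{u_p(Z)}{u_p(Z')}+\ip{\Psi_p(Z)}{\Psi_p(Z')}.$$
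The last term vanishes unless $p$ divides $t-s$.
\end{proposition}

\begin{proof}
The supports of $\overline Z$ and $\overline{Z'}$ map into the disjoint curves $S'_t$ and $S'_s$, which proves the first assertion. The three terms of
$$\Phi_p(Z)=u_p(Z)+\Psi_p(Z)+\Phi_{\cE'_p}(Z)$$
belong to three mutually orthogonal subspaces of $W_p$ that do not depend on $Z$.

Two elements of $\cE'_p$ with distinct images in $\cP$ are disjoint, and $\overline Z$ only meets those that map to a point of $S'_t$. As a consequence, $\Phi_{\cE'_p}(Z)$ is supported above $S'_t$, and it is orthogonal to $\Phi_{\cE'_p}(Z')$. This gives the formula. For the same reason, $\Phi_{\cE_p}(Z)$, and hence $\Psi_p(Z)$, is supported above the point $t\bmod p$ of $\PP^1_\Z$. This proves the last assertion.
\end{proof}

\subsection{The archimedean place}\label{subsection:archimedean}

Let $\cH$ be the space of real Lipschitz functions on $C(\C)$, modulo constants, with the Dirichlet inner product
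$$\ip{u}{u'}=\frac{1}{2\pi}\int_{C(\C)}du\wedge *du'.$$
As in \cite{Bost}, it plays the role of the space of vertical divisors at infinity. By Green's formula, for any real divisor $Z$ of degree $0$ and any $u\in\cH$, we have
\begin{equation}\label{equation:green}
\frac1{2\pi}\int_{C(\C)}dg_Z\wedge *du=u(Z).
\end{equation}

Let $\Delta\subset\C$ be an open disk, with real center $c$ and radius $r$, that contains no branch point of $\varphi$. Then $\varphi^{-1}(\Delta)$ is the disjoint union of $n$ sheets $\Delta_1,\ldots,\Delta_n$, each of which maps isomorphically onto $\Delta$. Let $t\in\Delta$ be real, and write $\tau=(t-c)/r$. The Green function of $\Delta$ with pole at $t$ is
$$G_\Delta(z,t)=\log\Big|\frac{1-\tau\zeta}{\zeta-\tau}\Big|,\qquad \zeta=\frac{z-c}{r}.$$

Let $y\in\R^n$ be a vector whose coordinates add up to $0$. We denote by $[y,t]$ the real divisor that has multiplicity $y_i$ at the point of $\Delta_i$ above $t$. Let $\gamma_{y,t}$ be the function equal to $y_iG_\Delta(\varphi(\cdot),t)$ on $\Delta_i$ and to $0$ outside $\varphi^{-1}(\Delta)$, and define
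$$h_{y,t}=g_{[y,t]}-\gamma_{y,t}.$$
The singularities cancel, so $h_{y,t}$ is harmonic outside $\varphi^{-1}(\partial\Delta)$. Near $\partial\Delta$, the function $G_\Delta(\cdot,t)$ is smooth, and it vanishes on $\partial\Delta$. It follows that $h_{y,t}$ is Lipschitz. It defines an element of $\cH$ that depends linearly on $y$.

\begin{proposition}\label{proposition:archimedean}
With the notation above, the following holds.
\begin{enumerate}[(i)]
\item If $u\in\cH$ is harmonic on $\varphi^{-1}(\Delta)$, then $\ip{h_{y,t}}{u}=u([y,t])$.
\item We have $\|h_{y,t}-h_{y,c}\|^2\leq 2\|y\|^2\log\dfrac{1}{1-\tau^2}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Identify $\Delta_i$ with the unit disk in such a way that the point above $t$ is the origin. In polar coordinates $(\varrho,\theta)$, the function $\gamma_{y,t}$ becomes $-y_i\log\varrho$, and
$$\int_{\Delta_i}d\gamma_{y,t}\wedge *du=-y_i\int_0^1\int_0^{2\pi}\frac{\partial u}{\partial\varrho}\,d\theta\,d\varrho=0$$
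by the mean value property. Together with (\ref{equation:green}), this proves $(i)$.

Let $u=h_{y,t}-h_{y,c}$. On $\Delta_i$, write $u=\mathrm{Re}\sum_{k\geq 0}a_{i,k}\zeta^k$. By $(i)$ and the Cauchy--Schwarz inequality,
$$\|u\|^2=\sum_i y_i\,\mathrm{Re}\sum_{k\geq 1}a_{i,k}\tau^k\leq \|y\|\Big(\sum_{k\geq 1}\frac{\tau^{2k}}{k}\Big)^{1/2}\Big(\sum_{i,k}k|a_{i,k}|^2\Big)^{1/2}.$$
The integral of $du\wedge *du$ over $\Delta_i$ is $\pi\sum_k k|a_{i,k}|^2$, so the last factor is at most $\sqrt 2\,\|u\|$. This proves $(ii)$.
\end{proof}

\section{Variants and consequences}\label{section:variants}

\subsection{Pencils of polynomials}

Let $f$ and $g$ be nonzero elements of $\Z[X]$ that are coprime in $\Q[X]$, with $\max(\deg f,\deg g)=n\geq 2$. Let $\omega$ be the number of primes dividing the resultant of the binary forms $Y^nf(X/Y)$ and $Y^ng(X/Y)$. If $g=1$, these are the primes dividing the leading coefficient of $f$.

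\begin{lemma}\label{lemma:rational}
For any cover of degree $n$, we have $c_p\leq n$ for all $p$. For the cover $\varphi=f/g$, we have $\rho\leq 1+(n-1)\omega$ and $b\leq 2n-1$. If $g=1$, then $b\leq n$.
\end{lemma}

\begin{proof}
The components of $\cX_p$ correspond to the extensions to $\Q(C)$ of the valuation defined by $\PP^1_{\mathbb F_p}$, so there are at most $n$ of them. If $p$ does not divide the resultant, then $f/g$ extends to a finite endomorphism of $\PP^1_{\Z_{(p)}}$. Thus $\cX$ is the projective line over $\Z_{(p)}$, and $c_p=1$. Since $J=0$, this gives the bound on $\rho$. The bounds on $b$ follow from the Riemann--Hurwitz formula.
\end{proof}

Unless $t=\varphi(\infty)$, the fiber of $f/g$ above $t$ is the spectrum of $\Q[X]/(f-tg)$. Given Theorem \ref{thm:main}, we find the following result on the arithmetic progressions of polynomials considered in \cite{Hajdu}.

\begin{corollary}
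Among any $B\geq 2$ consecutive integers $t$, the number of those for which $f-tg$ is reducible over $\Q$ is $O\big(n\omega+n^2B^{2/3}(\log B)^3\big)$.
\end{corollary}

\subsection{Irreducible fibers with congruence conditions}

We can also prescribe the class of $t$ modulo an integer. The size of the modulus plays no role in the bound.

\begin{corollary}
Let $q$ be a positive integer with $k$ distinct prime divisors. Theorem \ref{thm:main} remains true when $I$ is an arithmetic progression with $B$ terms and common difference $q$, provided that $\rho$ is replaced with $\rho+(n-1)k$.
\end{corollary}

\begin{proof}
Let $t_0$ be an element of $I$, and apply Theorem \ref{thm:main} to $(\varphi-t_0)/q$. This cover has the same invariants $n$, $b$ and $J$ as $\varphi$, and the same $c_p$ when $p$ does not divide $q$. When $p$ divides $q$, we use $c_p\leq n$.
\end{proof}

\section{Preliminary estimates}\label{section:estimates}

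The two lemmas of this section are forms of the inequality of Welch \cite{Welch}, that is, of the comparison between the trace and the Hilbert--Schmidt norm of an operator.

\subsection{Almost orthogonal vectors}

\begin{lemma}\label{lemma:orthogonal}
Let $e_1,\ldots,e_N$ be unit vectors in a euclidean space, and let $V$ be a subspace of dimension at most $R$. Assume that the orthogonal projection of each $e_i$ onto $V$ has squared norm at least $1/2$, and that $\ip{e_i}{e_j}^2\leq 1/(8R)$ for $i\neq j$. Then $N\leq 8R$.
\end{lemma}

\begin{proof}
Let $\Pi$ be the projection onto $V$, and let $A$ be the operator $\sum_i\ip{e_i}{\cdot}\,e_i$. By the Cauchy--Schwarz inequality,
$$\frac{N^2}{4}\leq\mathrm{tr}(\Pi A)^2\leq \mathrm{tr}(\Pi^2)\,\mathrm{tr}(A^2)\leq R\sum_{i,j}\ip{e_i}{e_j}^2\leq RN+\frac{N^2}{8}.\qedhere$$
\end{proof}

\subsection{Sums along arithmetic progressions}

For integers $M\geq 2$ and $|m|<M$, write $F_M(m)=1-|m|/M$ for the Fej\'er weight. We have
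$$\sum_{0<|m|<M}F_M(m)=M-1.$$
Let $\cU$ be a subset of $\{1,\ldots,L\}$ with $N$ elements, and let $x=(x_i)_{i\in\cU}$ be a family of unit vectors in $\R^n$. If $y=(y_i)_{i\in\cU}$ is a family of vectors in a euclidean space and $h$ is an integer, define
\begin{equation}\label{equation:correlation}
\Gamma_h(y)=\sum_{\substack{i,j\in\cU\\ i-j=h}}\ip{x_i}{x_j}\ip{y_i}{y_j}.
\end{equation}

\begin{lemma}\label{lemma:fejer}
Let $d$ be a nonzero integer.
\begin{enumerate}[(i)]
\item For any family $y$, we have $\displaystyle\sum_{0<|m|<M}F_M(m)\,\Gamma_{dm}(y)\geq -\sum_{i\in\cU}\|y_i\|^2$.
\item If $M|d|\leq L$, then $\displaystyle\sum_{0<|m|<M}F_M(m)\,\Gamma_{dm}(x)\geq \frac{MN^2}{2nL}-N$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $k\in\Z$, let $\cU_k=\cU\cap\{k+d,k+2d,\ldots,k+Md\}$. A pair $(i,j)$ of elements of $\cU$ lies in exactly $M-|m|$ of these sets if $i-j=dm$ with $|m|<M$, and in none of them otherwise. As a consequence,
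$$\sum_{i\in\cU}\|y_i\|^2+\sum_{0<|m|<M}F_M(m)\,\Gamma_{dm}(y)=\frac1M\sum_{k\in\Z}\Big\|\sum_{i\in\cU_k}x_i\otimes y_i\Big\|^2,$$
which proves $(i)$.

The $n\times n$ matrix $\sum_{i\in\cU_k}x_i\otimes x_i$ has trace $|\cU_k|$, so its squared norm is at least $|\cU_k|^2/n$. We have $\sum_k|\cU_k|=MN$, and at most $L+M|d|\leq 2L$ of the $\cU_k$ are nonempty. Hence $\sum_k|\cU_k|^2\geq M^2N^2/(2L)$, which proves $(ii)$.
\end{proof}

\section{Reducible fibers above an interval}\label{section:interval}

\subsection{Setup}\label{subsection:setup}

Cut the open interval $(\min I-1,\max I+1)$ at the real parts of the branch points of $\varphi$. We get at most $b$ open intervals. The open disks having these intervals as diameters are pairwise disjoint, they contain no branch point, and their radii add up to $(B+1)/2\leq B$. We number the sheets above each of them.

Let $\cT$ be the set of those $t\in I$ that have a reducible fiber and are at distance at least $1$ from every cut point. Then
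\begin{equation}\label{equation:discard}
N_\varphi(I)\leq |\cT|+2b.
\end{equation}
Each $t\in\cT$ belongs to one of our disks, and in the notation of \ref{subsection:archimedean} we have $1-|\tau|\geq 1/B$. For distinct $t,s\in\cT$, set $G(t,s)=G_\Delta(t,s)$ if $t$ and $s$ belong to the same disk $\Delta$, and $G(t,s)=0$ otherwise. Since $|t-s|\geq 1$, we have $0\leq G(t,s)\leq\Lambda$.

\begin{proposition}\label{proposition:vectors}
One can attach to every $t\in\cT$ a unit vector $x_t\in\R^n$, a vector $w_t$ in a fixed euclidean space, and vectors $v_{t,p}\in W_p$, in such a way that the following holds:
\begin{enumerate}[(i)]
\item $\|v_{t,p}\|^2\leq 8\Lambda$, and $\ip{v_{t,p}}{v_{s,p}}=0$ unless $p$ divides $t-s$;
\item all the $w_t$ are at distance at most $\sqrt{2\Lambda}$ from a single subspace $V$ of dimension at most $R$;
\item for any distinct $t,s\in\cT$,
\begin{equation}\label{equation:identity}
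\ip{x_t}{x_s}\,G(t,s)+\ip{w_t}{w_s}+\sum_p\ip{v_{t,p}}{v_{s,p}}=0.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
Let $t\in\cT$. The fiber above $t$ is reduced and reducible, so it contains a closed point $D_t$ of degree $a_t\leq n/2$. Define
$$Z_t=D_t-\frac{a_t}{n}\,\varphi^*(t).$$
On $C(\C)$, this divisor is $[z_t,t]$, where $z_t\in\R^n$ has $a_t$ coordinates equal to $1-a_t/n$ and all others equal to $-a_t/n$. In particular, $\|z_t\|^2=a_t(n-a_t)/n\geq a_t/2$. Write $h_t=h_{z_t,t}$, and set
$$x_t=\frac{z_t}{\|z_t\|},\qquad v_{t,p}=\frac{\Psi_p(Z_t)}{\|z_t\|},\qquad w_t=\frac{1}{\|z_t\|}\big(Z_t,\,(u_p(Z_t))_p,\,h_t\big),$$
where $w_t$ belongs to the orthogonal direct sum $(J(\Q)\otimes\R)\oplus\bigoplus_pU_p\oplus\cH$.

By Lemma \ref{lemma:short}, we have $\|\Psi_p(Z_t)\|\leq\sqrt{a_t\Lambda}+\frac{a_t}{n}\sqrt{n\Lambda}\leq 2\sqrt{a_t\Lambda}$. Together with Proposition \ref{proposition:finite}, this proves $(i)$.

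Let $V$ be the sum of $J(\Q)\otimes\R$, of the $U_p$, and of the span of the $h_{y,c}$, where $c$ runs through the centers of our disks and $y$ through the vectors with sum zero. By (\ref{equation:dimU}), the dimension of $V$ is at most $\rho-1+(n-1)b\leq R$. Since $1-\tau^2\geq 1/B$, statement $(ii)$ follows from Proposition \ref{proposition:archimedean} $(ii)$.

Finally, let $t\neq s$. The function $h_s$ is harmonic above each of our disks, so Proposition \ref{proposition:archimedean} $(i)$ gives
$$\ip{h_t}{h_s}=h_s(Z_t)=g_{Z_s}(Z_t)-\ip{z_t}{z_s}\,G(t,s).$$
Substitute this and Proposition \ref{proposition:finite} into Theorem \ref{thm:hodge}, and divide by $\|z_t\|\|z_s\|$. We obtain (\ref{equation:identity}).
\end{proof}

The next lemma is the counterpart of the geometric argument recalled in the introduction. It is what removes the height of $\varphi$ from our estimates.

\begin{lemma}\label{lemma:long}
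There are at most $8R$ elements $t$ of $\cT$ such that $\|w_t\|^2>50\sqrt R\,\Lambda^2$.
\end{lemma}

\begin{proof}
At most $2\Lambda$ primes divide $t-s$, so (\ref{equation:identity}) shows that $|\ip{w_t}{w_s}|\leq \Lambda+16\Lambda^2\leq 17\Lambda^2$ for $t\neq s$. For those $t$ as in the statement, the unit vectors $e_t=w_t/\|w_t\|$ therefore satisfy
$$\ip{e_t}{e_s}^2\leq\frac{17^2}{50^2R}\leq\frac{1}{8R}.$$
The squared distance from $e_t$ to $V$ is at most $2\Lambda/(50\Lambda^2)\leq 1/2$, and Lemma \ref{lemma:orthogonal} applies.
\end{proof}

We cover the remaining elements of $\cT$ by \emph{blocks}. Choose one of our disks, with radius $r$, one of the two closed halves of its real diameter, and an integer $j\geq 0$ with $2^j\leq r$. The corresponding block consists of those $t\in\cT$ with $\|w_t\|^2\leq 50\sqrt R\,\Lambda^2$ that lie in this half, and whose distance to the boundary of the disk belongs to $[2^j,2^{j+1})$. It is contained in a set of $\ell=2^j\leq B$ consecutive integers, and we call $\ell$ its length. Summing a geometric series in each disk and using H\"older's inequality, we find
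\begin{equation}\label{equation:lengths}
\sum_{\text{blocks}}\ell^{\,\theta}\ll b^{1-\theta}B^\theta\qquad\text{for }1/2\leq\theta\leq 1.
\end{equation}

Let $t$ and $s$ be distinct elements of a block. Write their distances to the boundary as $r\delta$ and $r\delta'$, with $\delta<\delta'\leq 1$. Then $\delta'<2\delta$, and
\begin{equation}\label{equation:green-lower}
G(t,s)=\log\frac{\delta+\delta'-\delta\delta'}{\delta'-\delta}\geq\log\frac{\delta'}{\delta'-\delta}\geq\log 2.
\end{equation}

\subsection{A bilinear inequality}

Fix a block. For an integer $L$ with $1\leq L\leq B$, let $N(L)$ be the largest number of elements of this block in an arithmetic progression of integers with $L$ terms. Let $D(B)$ be the largest number of positive divisors of a positive integer not exceeding $B$.

\begin{proposition}\label{proposition:bilinear}
For any real numbers $Q>0$ and $0<M\leq\sqrt L$, we have
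$$N(L)\ll n\Lambda^2\Big((\sqrt R+Q)M+\frac LM+D(B)\sum_{Q<p<M}N\big(\lceil L/p^2\rceil\big)\Big).$$
\end{proposition}

\begin{proof}
The inequality is trivial if $M<2$ or $N(L)\leq 1$. Replacing $M$ with its integer part, we may assume that $M\geq 2$ is an integer. Let $M'=\lfloor L/M\rfloor$, so that $M'\geq M$ and
\begin{equation}\label{equation:MM}
L/4\leq (M-1)M'\leq MM'\leq L.
\end{equation}

Choose a progression $\{t_0+qi,\ 1\leq i\leq L\}$ that contains $N=N(L)\geq 2$ elements of the block, with $q\geq 1$. Then $q\leq B$. Let $\cU\subset\{1,\ldots,L\}$ be the set of the corresponding indices $i$, and write $x_i$, $w_i$, $v_{i,p}$ for the vectors attached to $t_0+qi$.

Say that a prime is \emph{free} if it is larger than $Q$ and does not divide $q$. At most $Q+2\Lambda$ primes are not free. Let $w'_i$ be the orthogonal direct sum of $w_i$ and of the $v_{i,p}$ for those $p$ that are not free. Then
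\begin{equation}\label{equation:wprime}
\|w'_i\|^2\leq 50\sqrt R\,\Lambda^2+8\Lambda(Q+2\Lambda)\ll\Lambda^2(\sqrt R+Q).
\end{equation}
Write $v_p$ for the family $(v_{i,p})_{i\in\cU}$. If $p$ is free, then in the notation (\ref{equation:correlation}) we have $\Gamma_h(v_p)=0$ unless $p$ divides $h$.

For any family $y$, define
$$\Sigma(y)=\sum_{0<|m|<M}\ \sum_{0<|m'|<M'}F_M(m)\,F_{M'}(m')\,\Gamma_{mm'}(y).$$
Only pairs with $i\neq j$ occur in this sum. Multiply (\ref{equation:identity}) by $\ip{x_i}{x_j}$ and sum with these weights. The numbers $\ip{x_i}{x_j}^2$ and the weights are nonnegative, so (\ref{equation:green-lower}) gives
\begin{equation}\label{equation:summed}
(\log 2)\,\Sigma(x)\leq-\Sigma(w')-\sum_{p\text{ free}}\Sigma(v_p).
\end{equation}

We apply Lemma \ref{lemma:fejer} to the sum over $m'$, with $d=m$. Using (\ref{equation:MM}) and (\ref{equation:wprime}), we find
\begin{equation}\label{equation:main-term}
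\Sigma(x)\geq (M-1)\Big(\frac{M'N^2}{2nL}-N\Big)\geq\frac{N^2}{8n}-MN
\end{equation}
and
\begin{equation}\label{equation:global-term}
-\Sigma(w')\leq M\sum_{i\in\cU}\|w'_i\|^2\ll\Lambda^2(\sqrt R+Q)MN.
\end{equation}

\bigskip

Let $p$ be a free prime. Only the terms with $p\mid mm'$ contribute to $\Sigma(v_p)$, so that
$$\Sigma(v_p)=\Sigma_p+\Sigma'_p-\Sigma''_p,$$
where the three sums are restricted to $p\mid m$, to $p\mid m'$, and to $p\mid\gcd(m,m')$ respectively.

In $\Sigma_p$, the variable $m'$ is unrestricted. By Lemma \ref{lemma:fejer} $(i)$, the sum over $m'$ is at least $-8\Lambda N$ for each $m$. Each $m$ has at most $2\Lambda$ prime divisors, so that $\sum_p\Sigma_p\geq-16\Lambda^2MN$. We treat $\Sigma'_p$ in the same way after exchanging the two variables, and we get
\begin{equation}\label{equation:one-sided}
-\sum_{p\text{ free}}(\Sigma_p+\Sigma'_p)\leq 16\Lambda^2(M+M')N\leq 32\Lambda^2\frac LM N.
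\end{equation}

The sum $\Sigma''_p$ is empty unless $p<M$, and it only involves pairs with $i\equiv j\bmod p^2$. Given $i$, the elements of the block corresponding to such $j$ lie in a progression with $\lceil L/p^2\rceil$ terms. There are at most $2D(B)$ ways of writing $i-j=mm'$, and each term has absolute value at most $8\Lambda$. Hence
\begin{equation}\label{equation:two-sided}
\sum_{p\text{ free}}|\Sigma''_p|\leq 16\Lambda\, D(B)\,N\sum_{Q<p<M}N\big(\lceil L/p^2\rceil\big).
\end{equation}
Insert (\ref{equation:main-term}), (\ref{equation:global-term}), (\ref{equation:one-sided}) and (\ref{equation:two-sided}) into (\ref{equation:summed}), and multiply by $n/N$. This gives the result.
\end{proof}

\subsection{End of the count}

We make two choices of parameters. In the first one, the last sum in Proposition \ref{proposition:bilinear} is empty. In the second one, it is absorbed by the left-hand side.

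\begin{proposition}\label{proposition:block}
For any block and any integer $1\leq L\leq B$, the following holds:
\begin{enumerate}[(i)]
\item $N(L)\ll n\Lambda^2\big(L^{2/3}+R^{1/4}L^{1/2}\big)$;
\item for any $0<\eta\leq 1/2$, we have $N(L)\ll_\eta R^{1/4}\,n^{1+1/(4\eta)}\,B^\eta\, L^{1/2+\eta}$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $(i)$, apply Proposition \ref{proposition:bilinear} with
$$Q=M=\min\big(L^{1/3},\,R^{-1/4}L^{1/2}\big).$$
Each of $\sqrt R\,M$, $M^2$ and $L/M$ is at most $L^{2/3}+R^{1/4}L^{1/2}$.

For $(ii)$, let $A$ be the maximum of $N(L)/L^{1/2+\eta}$ for $1\leq L\leq B$. If $p<\sqrt L$, then $\lceil L/p^2\rceil\leq 2L/p^2$. For any $Q\geq 1$, we thus have
$$\sum_{Q<p<\sqrt L}N\big(\lceil L/p^2\rceil\big)\leq 2AL^{1/2+\eta}\sum_{p>Q}p^{-1-2\eta}\ll_\eta AL^{1/2+\eta}Q^{-2\eta}.$$
Set $Q=\big(K_\eta\, n\Lambda^2D(B)\big)^{1/(2\eta)}$, where $K_\eta\geq 1$ only depends on $\eta$. If $K_\eta$ is large enough, the total contribution of the last sum in Proposition \ref{proposition:bilinear}, implied constant included, is at most $\frac12AL^{1/2+\eta}$. Taking $M=L^{1/2}(\sqrt R+Q)^{-1/2}$, we obtain
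$$N(L)\leq\tfrac12AL^{1/2+\eta}+O\big(n\Lambda^2R^{1/4}Q^{1/2}L^{1/2}\big)$$
for every $L$. At a value of $L$ where the maximum is attained, this gives
$$A\ll_\eta R^{1/4}\,n^{1+1/(4\eta)}\,\Lambda^2\big(\Lambda^2D(B)\big)^{1/(4\eta)}.$$
We conclude by the divisor bound: $D(B)\ll_\delta B^\delta$ for every $\delta>0$.
\end{proof}

\section{Proofs of the main results}\label{section:proofs}

\subsection{Proof of Theorem \ref{thm:main}}

By (\ref{equation:discard}) and Lemma \ref{lemma:long}, all but at most $2b+8R$ of the integers counted by $N_\varphi(I)$ belong to a block. A block of length $\ell$ has $N(\ell)$ elements. Proposition \ref{proposition:block} $(i)$ and (\ref{equation:lengths}) therefore give
\begin{equation}\label{equation:precise}
N_\varphi(I)\ll R+n\Lambda^2\big(b^{1/3}B^{2/3}+R^{1/4}(bB)^{1/2}\big).
\end{equation}

Both statements of the theorem are trivial if $b>B$, since $N_\varphi(I)\leq B$. Assume that $b\leq B$, so that
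\begin{equation}\label{equation:R}
R\leq\rho+n(bB)^{1/2}.
\end{equation}
We have $R^{1/4}Y\leq R+Y^{4/3}$ for any $Y>0$. Applying this to $Y=n\Lambda^2(bB)^{1/2}$, we deduce from (\ref{equation:precise}) and (\ref{equation:R}) that
$$N_\varphi(I)\ll\rho+(n^2bB)^{2/3}\Lambda^{8/3},$$
which proves $(i)$.

To prove $(ii)$, use Proposition \ref{proposition:block} $(ii)$ with $\eta=\varepsilon/2$, together with (\ref{equation:lengths}). We find
$$N_\varphi(I)\ll_\varepsilon R+R^{1/4}\,n^{1+1/(2\varepsilon)}\,b^{1/2}B^{1/2+\varepsilon}.$$
We bound the first term by (\ref{equation:R}), and we use $R\leq 2\rho nb$ in the second one. Since $5/4+1/(2\varepsilon)\leq 1/\varepsilon$ for $\varepsilon\leq 1/4$, the result follows. \qed

\subsection{Proofs of Theorems \ref{thm:polynomial} and \ref{thm:szegedy}}

Let $\varphi:\PP^1_\Q\ra\PP^1_\Q$ be the cover defined by $f$. Its fiber above $t$ is reducible if and only if $f-t$ is reducible over $\Q$. By Lemma \ref{lemma:rational}, we have $b\leq n$ and $\rho\leq 1+n\omega$. Theorem \ref{thm:polynomial} is thus a special case of Theorem \ref{thm:main}.

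To prove Theorem \ref{thm:szegedy}, take $I=\{1,\ldots,B\}$. It is enough to choose $B$ so that $N_\varphi(I)<B$. By Theorem \ref{thm:polynomial}, this holds as soon as
$$B\geq K_0\,n\omega\quad\text{and}\quad B\geq K_0\,n^6(\log B)^9,$$
where $K_0$ is a large enough absolute constant. Both conditions are satisfied by $B=\lfloor K(n\omega+n^6(\log n)^9)\rfloor$ if the absolute constant $K$ is large enough.

Assume now that $\omega\leq n$. Then $R\leq 3n^2$, and (\ref{equation:precise}) becomes
$$N_\varphi(I)\ll \Lambda^2\big(n^{4/3}B^{2/3}+n^2B^{1/2}\big).$$
After enlarging $K_0$, we get $N_\varphi(I)<B$ as soon as $B\geq K_0\,n^4\Lambda^6$. This holds for $B=\lfloor Kn^4(\log n)^6\rfloor$ if $K$ is large enough, which completes the proof. \qed

\begin{thebibliography}{CDH+23}

\bibitem[Bom83]{Bombieri}
E.~Bombieri.
\newblock On Weil's ``th\'eor\`eme de d\'ecomposition''.
\newblock {\em Amer. J. Math.}, 105:295--308, 1983.

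\bibitem[Bos99]{Bost}
J.-B. Bost.
\newblock Potential theory and Lefschetz theorems for arithmetic surfaces.
\newblock {\em Ann. Sci. \'Ecole Norm. Sup.}, 32:241--312, 1999.

\bibitem[BPW26]{BPW}
D.~Bonolis, L.~B. Pierce, and K.~Woo.
\newblock Counting points in thin sets: a survey.
\newblock arXiv:2603.23334, 2026.

\bibitem[CDH+23]{CDHNV}
R.~Cluckers, P.~D\`ebes, Y.~I. Hendel, K.~H. Nguyen, and F.~Vermeulen.
\newblock Improvements on dimension growth results and effective Hilbert's irreducibility theorem.
\newblock arXiv:2311.16871, 2023.

\bibitem[DW08]{DebesWalkowiak}
P.~D\`ebes and Y.~Walkowiak.
\newblock Bounds for Hilbert's irreducibility theorem.
\newblock {\em Pure Appl. Math. Q.}, 4:1059--1083, 2008.

\bibitem[Fal84]{Faltings}
G.~Faltings.
\newblock Calculus on arithmetic surfaces.
\newblock {\em Ann. of Math. (2)}, 119:387--424, 1984.

\bibitem[Fri74]{Fried}
M.~Fried.
\newblock On Hilbert's irreducibility theorem.
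\newblock {\em J. Number Theory}, 6:211--231, 1974.

\bibitem[Gal71]{Gallagher}
P.~X. Gallagher.
\newblock A larger sieve.
\newblock {\em Acta Arith.}, 18:77--81, 1971.

\bibitem[Gro86]{Gross}
B.~H. Gross.
\newblock Local heights on curves.
\newblock In {\em Arithmetic geometry (Storrs, 1984)}, pages 327--339. Springer, 1986.

\bibitem[Gy\H o94]{Gyory}
K.~Gy\H ory.
\newblock On the irreducibility of neighbouring polynomials.
\newblock {\em Acta Arith.}, 67:283--294, 1994.

\bibitem[Haj04]{Hajdu}
L.~Hajdu.
\newblock Irreducible polynomials in arithmetic progressions and a problem of Szegedy.
\newblock {\em Publ. Math. Debrecen}, 65:363--370, 2004.

\bibitem[Hri85]{Hriljac}
P.~Hriljac.
\newblock Heights and Arakelov's intersection theory.
\newblock {\em Amer. J. Math.}, 107:23--38, 1985.

\bibitem[Lip78]{Lipman}
J.~Lipman.
\newblock Desingularization of two-dimensional schemes.
\newblock {\em Ann. of Math. (2)}, 107:151--207, 1978.

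\bibitem[Liu02]{Liu}
Q.~Liu.
\newblock {\em Algebraic geometry and arithmetic curves}.
\newblock Oxford University Press, 2002.

\bibitem[Lor93]{Lorenzini}
D.~Lorenzini.
\newblock Reducibility of polynomials in two variables.
\newblock {\em J. Algebra}, 156:65--75, 1993.

\bibitem[Mum65]{Mumford}
D.~Mumford.
\newblock A remark on Mordell's conjecture.
\newblock {\em Amer. J. Math.}, 87:1007--1016, 1965.

\bibitem[N\'er65]{Neron}
A.~N\'eron.
\newblock Quasi-fonctions et hauteurs sur les vari\'et\'es ab\'eliennes.
\newblock {\em Ann. of Math. (2)}, 82:249--331, 1965.

\bibitem[PS24]{ParedesSasyk}
M.~Paredes and R.~Sasyk.
\newblock Effective Hilbert's irreducibility theorem for global fields.
\newblock {\em Israel J. Math.}, 261, 2024.

\bibitem[Sch21]{Schleischitz}
J.~Schleischitz.
\newblock On Wirsing's problem in small exact degree.
\newblock arXiv:2108.01484, 2021.

\bibitem[Spr83]{Sprindzuk}
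V.~G. Sprind\v zuk.
\newblock Arithmetic specializations in polynomials.
\newblock {\em J. Reine Angew. Math.}, 340:26--52, 1983.

\bibitem[Ste89]{Stein}
Y.~Stein.
\newblock The total reducibility order of a polynomial in two variables.
\newblock {\em Israel J. Math.}, 68:109--122, 1989.

\bibitem[SZ95]{SchinzelZannier}
A.~Schinzel and U.~Zannier.
\newblock The least admissible value of the parameter in Hilbert's irreducibility theorem.
\newblock {\em Acta Arith.}, 69:293--302, 1995.

\bibitem[Vis93]{Vistoli}
A.~Vistoli.
\newblock The number of reducible hypersurfaces in a pencil.
\newblock {\em Invent. Math.}, 112:247--262, 1993.

\bibitem[Wal05]{Walkowiak}
Y.~Walkowiak.
\newblock Th\'eor\`eme d'irr\'eductibilit\'e de Hilbert effectif.
\newblock {\em Acta Arith.}, 116:343--362, 2005.

\bibitem[Wel74]{Welch}
L.~R. Welch.
\newblock Lower bounds on the maximum cross correlation of signals.
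\newblock {\em IEEE Trans. Inform. Theory}, 20:397--399, 1974.

\end{thebibliography}

\end{document}
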